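\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

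\title{Inelasticity of collisions of solitary waves\\
in the Dirac equation with Soler-type nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the collision of two solitary waves of the nonlinear Dirac equation on the line with the self-interaction $f(\psi^*\beta\psi)\beta\psi$, $f(\tau)=\tau^k$, $k\in\N$. The case $k=1$ is the massive Gross--Neveu model. For any two frequencies in $(0,m)$ and all but countably many collision speeds, we prove that the collision is inelastic: a global solution which converges exponentially to the sum of the two waves as $t\to-\infty$ cannot be $O(t^{-1/2-\delta})$, $\delta>0$, in any sector $\pm x\ge Vt$, $V<1$, as $t\to+\infty$. In particular, it does not resolve into solitary waves at such a rate, whatever their number. We assume neither smallness nor stability of the waves. For a general polynomial $f$ the result holds if the charge and the energy of each wave satisfy $(m^2-\omega^2)Q'(\omega)+E(\omega)\ne0$, which is the case in the nonrelativistic limit.
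\end{abstract}

\section{Introduction}

Solitary waves of the nonlinear Dirac equation were proposed as classical models of extended particles \cite{Soler}, and a single such wave is by now fairly well understood. Existence is proved in \cite{LKG,CV,ES}. The asymptotics in the nonrelativistic limit $\omega\lesssim m$ were obtained by Boussa\"id and Comech \cite{BC17}, who used them in \cite{BC19} to prove spectral stability of weakly relativistic waves. Further stability results in one dimension are in \cite{BerC,CPS,ARSV}. A model of particles should also tell what happens when two of them meet. This has been studied numerically since the work of Alvarez and Carreras \cite{AC}; see e.g. \cite{ST}. Some of the computed collisions are visibly inelastic and others look elastic. We know of no rigorous result on this question.

We consider the Soler model in one spatial dimension,
\begin{equation}\label{nld}
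\jj\p_t\psi=D_m\psi-f(\psi^*\beta\psi)\beta\psi,
\qquad \psi(t,x)\in\C^2,\quad x\in\R,
\end{equation}
where $D_m=-\jj\alpha\p_x+m\beta$, $m>0$, and $f$ is a real polynomial with $f(0)=0$. The cubic case $f(\tau)=\tau$ is the massive Gross--Neveu model. Its nonrelativistic limit, the cubic Schr\"odinger equation, is completely integrable \cite{ZS}, and so is the massive Thirring model \cite{Mikh}. In these two equations solitons collide elastically. Our aim is to show that in \eqref{nld} they do not, for waves of any amplitude and for all collision speeds outside a countable set.

Proofs of inelasticity for nonintegrable dispersive equations go back to Martel and Merle, who treated the quartic KdV equation when one soliton is small \cite{MM11a} and when the two are nearly equal \cite{MM11b}. Mu\~noz \cite{Munoz} extended the first result to general nonlinearities, and Perelman \cite{Per} studied a collision with a small soliton for the Schr\"odinger equation. These works follow the collision by means of a small parameter and rely on the stability of solitons. Closer to our approach are \cite{MM15}, where pure multi-solitons of the quartic KdV equation are excluded in an explicit range of speeds by examining the tail of the solution at spatial infinity, and \cite{MM18}, where inelasticity for the energy-critical wave equation in five dimensions is detected outside the light cone. We borrow from these two papers the idea of looking only at a region which the collision itself does not affect.

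For \eqref{nld} there is an additional difficulty. The equation is massive, so no charge remains outside the light cone as $t\to+\infty$. We use instead the \emph{rate} at which the solution decays there. The argument has three steps.

First, before the collision the exponential tail of each wave falls onto the other one. We show that a part of it is reflected. Otherwise the linearization at the wave would have trivial monodromy in the complex $x$-plane, and this we exclude. The use of monodromy as an obstruction is in the spirit of Ziglin \cite{Ziglin}.

Second, the reflected tail bounces between the two approaching waves, and each bounce adds the same amount to its rapidity. For a generic collision speed no other term can cancel it. At every second bounce a part is transmitted to the right. The far tail of the solution therefore contains free exponential waves whose speeds approach the speed of light.

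Third, a solution which does not radiate has to decay exponentially in a whole sector around the light cone, and then it cannot contain such waves.

\medskip

Here is the plan. The main results are stated in Section~\ref{sect-results}. Section~\ref{sect-reflection} deals with the reflection from one solitary wave. In Section~\ref{sect-incoming} we construct incoming two-solitons and expand them to all orders as $t\to-\infty$. Multiple reflections are analyzed in Section~\ref{sect-multiple}, and solutions without radiation in Section~\ref{sect-future}. The properties of the profiles are collected in Appendix~\ref{sect-profiles}.

\subsection*{Notations}

We take $\alpha=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $\beta=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$; any other choice is unitarily equivalent to this one. For $\psi=(u,v)$, equation \eqref{nld} reads
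\begin{equation}\label{nld-uv}
\p_+u=-\jj Mv,\qquad \p_-v=-\jj Mu,\qquad
M=m-f(S),\qquad S=u^*v+uv^*,
\end{equation}
where $\p_\pm=\p_t\pm\p_x$. It is locally well-posed in $H^1(\R)$, which is an algebra. The local conservation of charge gives, for any $X\in\R$,
\begin{equation}\label{flux}
\frac{d}{dt}\int_{X+t}^\infty|\psi|^2dx=-2|v(t,X+t)|^2,
\qquad
\frac{d}{dt}\int_{X-t}^\infty|\psi|^2dx=2|u(t,X-t)|^2.
\end{equation}

To have a $\C$-linear linearization, we treat $u,v,u^*,v^*$ as four independent components of $\Psi\in\C^4=\C^2\oplus\C^2$. We call $\Psi$ \emph{real} if the last two components are the complex conjugates of the first two. Let $\alpha$ and $\beta$ act on each summand $\C^2$, and let $J=I_2\oplus(-I_2)$. Then \eqref{nld} becomes
\[
\cE(\Psi):=\cD\Psi-\cN(\Psi)=0,
\qquad
\cD=\p_t+\alpha\p_x+\jj mJ\beta,
\qquad
\cN(\Psi)=\jj f(S)J\beta\Psi .
\]
The map $\cN$ is an odd polynomial without linear part, and it commutes with $e^{\jj\theta J}$. The free flow on $\C^2$-valued and on $\C^4$-valued functions is denoted by $U(t)$. We write $\langle x\rangle=(1+x^2)^{1/2}$ and
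\[
\xi=\frac{x-t}{2},\qquad \eta=\frac{x+t}{2},\qquad
\kappa=\sqrt{m^2-\omega^2},\qquad \lambda(s)=\sqrt{s^2+m^2}.
\]
For $\Re s>0$ and for $s\in\jj(-m,m)$ we take the root with $\Re\lambda(s)>0$. Countable sets may be finite or empty.

\section{Main results}\label{sect-results}

Let $F(\tau)=\int_0^\tau f$ and $g(\tau)=m-F(\tau)/\tau$. We call $\omega\in(0,m)$ \emph{admissible} if $g-\omega$ has positive zeros and the smallest one is simple. For such $\omega$ there is a solitary wave $\phi_\omega(x)e^{-\jj\omega t}$, described in Appendix~\ref{sect-profiles}. Its charge and energy are
\[
Q(\omega)=\int_\R|\phi_\omega|^2dx,\qquad
E(\omega)=\int_\R\big(\phi_\omega^*D_m\phi_\omega-F(\phi_\omega^*\beta\phi_\omega)\big)\,dx .
\]

\begin{assumption}\label{ass}
The frequency $\omega$ is admissible, and one of the following holds:
\begin{itemize}
\item[(a)] $f(\tau)=\tau^k$ with $k\ge2$;
\item[(b)] $(m^2-\omega^2)Q'(\omega)+E(\omega)\ne0$.
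\end{itemize}
\end{assumption}

By Lemma~\ref{lemma-ass}, this assumption holds for \emph{all} $\omega\in(0,m)$ if $f(\tau)=\tau^k$, $k\in\N$. It holds for all $\omega<m$ close enough to $m$ if $f(\tau)=\tau^k+O(\tau^{k+1})$.

Consider two waves with frequencies $\omega_1,\omega_2$ and different velocities. After a Poincar\'e transformation, their velocities are $\pm c$, with $c=\tanh\varrho\in(0,1)$, and their worldlines cross at the origin. We use the rest frames
\begin{align*}
t_1&=t\cosh\varrho-x\sinh\varrho,& x_1&=x\cosh\varrho-t\sinh\varrho,\\
t_2&=t\cosh\varrho+x\sinh\varrho,& x_2&=-x\cosh\varrho-t\sinh\varrho.
\end{align*}
The second frame includes a reflection, so that for $t<0$ the region between the waves is $\{x_1>0,\ x_2>0\}$. The two waves are
\[
\varphi_1=e^{\varrho\alpha/2}\phi_{\omega_1}(x_1)e^{-\jj(\omega_1t_1+\theta_1)},
\qquad
\varphi_2=\beta e^{\varrho\alpha/2}\phi_{\omega_2}(x_2)e^{-\jj(\omega_2t_2+\theta_2)},
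\qquad \theta_1,\theta_2\in\R .
\]
An \emph{incoming two-soliton} is a maximal solution $\psi\in C((-\infty,T_*),H^1(\R,\C^2))$ to \eqref{nld} such that, for some $\sigma_0>0$,
\begin{equation}\label{incoming}
\|\psi(t)-\varphi_1(t)-\varphi_2(t)\|_{H^1}=O(e^{\sigma_0t}),\qquad t\to-\infty .
\end{equation}

\begin{theorem}\label{main}
Let $f$ be a real polynomial with $f(0)=0$, and let $\omega_1$ and $\omega_2$ satisfy Assumption~\ref{ass}.
\begin{enumerate}
\item For every $c\in(0,1)$ and all $\theta_1,\theta_2\in\R$ there is an incoming two-soliton.
\item There is a countable set $\mathcal C\subset(0,1)$, depending only on $m,f,\omega_1,\omega_2$, with the following property. If $c\notin\mathcal C$, then for all $\theta_1,\theta_2$ every incoming two-soliton either blows up in finite time or satisfies
\begin{equation}\label{radiates}
\limsup_{t\to+\infty}\ t^{\frac12+\delta}\sup_{\pm x\ge Vt}|\psi(t,x)|=+\infty
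\end{equation}
for both signs, every $V\in(0,1)$, and every $\delta>0$.
\end{enumerate}
\end{theorem}

For $f(\tau)=\tau$, all $H^1$ solutions are global \cite{Huh}. A finite sum of solitary waves is exponentially small in $\{|x|\ge Vt\}$ when $V$ is close to $1$. Theorem~\ref{main} thus gives the following.

\begin{corollary}[Massive Gross--Neveu model]\label{cor}
Let $f(\tau)=\tau$ and $\omega_1,\omega_2\in(0,m)$. For all but countably many $c\in(0,1)$, every incoming two-soliton $\psi$ is global and satisfies \eqref{radiates}. In particular, if $R$ is any finite sum of solitary waves, with arbitrary frequencies, velocities, positions, and phases, then
\[
\limsup_{t\to+\infty}\ t^{\frac12+\delta}\|\psi(t)-R(t)\|_{L^\infty}=+\infty,
\qquad\forall\delta>0 .
\]
\end{corollary}

\begin{remark}
Free Dirac waves decay like $t^{-1/2}$, so we do not expect that the exponent in \eqref{radiates} can be lowered. Since $V$ is arbitrary, \eqref{radiates} rules out any outgoing state made only of exponentially localized objects moving at speeds below $1$, including breathers.
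\end{remark}

\begin{remark}
The rate $\sigma_0$ in \eqref{incoming} may be arbitrarily small. If one of the waves is linearly unstable, the incoming two-soliton need not be unique, and the theorem applies to each of them. Part~1 is included so that Part~2 is not vacuous. It is proved by the known method of high-order approximate solutions; cf. \cite{DM,CLC,MRT}.
\end{remark}

\begin{remark}
Since $E'=\omega Q'$, one has
\begin{equation}\label{e-kappa}
\p_\omega(E/\kappa)=\omega\kappa^{-3}\big(\kappa^2Q'+E\big).
\end{equation}
So Assumption~\ref{ass}~(b) says that $E/\kappa$ is not stationary. For the solitons of the massive Thirring model this ratio is constant. Condition (b) involves the Vakhitov--Kolokolov quantity $Q'(\omega)$ studied in \cite{BC17}, but the sign of $Q'(\omega)$ plays no role here.
\end{remark}

\begin{remark}
We do not know whether the exceptional set $\mathcal C$ can be taken empty, and we give no lower bound on the radiated charge. The theorem does not exclude a remainder which tends to zero in $H^1$ without being $O(t^{-1/2-\delta})$ in $L^\infty$ for any $\delta>0$.
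\end{remark}

Part~1 of Theorem~\ref{main} is proved in Section~\ref{sect-expansion}. Part~2 follows from Propositions~\ref{prop-fast}, \ref{prop-decay}, and \ref{prop-slow}; see the end of Section~\ref{sect-future}.

\section{Reflection of exponential tails from a solitary wave}\label{sect-reflection}

Fix $\omega$ satisfying Assumption~\ref{ass}. Let $\bphi$ be the real $\C^4$-valued function corresponding to $\phi_\omega$, and let $W(x)=\cN'(\bphi(x))$. The function $e^{zt}e^{-\jj\omega tJ}Y(x)$ solves the linearization at the solitary wave if and only if
\begin{equation}\label{ode}
\alpha Y'+(z-\jj\omega J+\jj mJ\beta)Y=WY .
\end{equation}

\subsection{Monodromy}

Put $\kappa_*=k\kappa$ in case (a) of Assumption~\ref{ass}, and $\kappa_*=\kappa$ in case (b). By Lemma~\ref{lemma-profile}, $W$ is real-analytic, and for large $\pm x$ it is a holomorphic function of $e^{\mp2\kappa_*x}$ which vanishes at the origin. Hence, for $R$ large and $r>0$ small, $W$ extends to a holomorphic function with period $\jj\pi/\kappa_*$ on
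\[
\mathcal U=\{|\Re x|>R\}\cup\{\operatorname{dist}(\Im x,\,\pi\kappa_*^{-1}\Z)<r\}.
\]
Let $\Gamma\subset\mathcal U$ be the positively oriented boundary of the rectangle $|\Re x|\le R+1$, $0\le\Im x\le\pi/\kappa_*$.

\begin{lemma}\label{lemma-monodromy}
There is $z\in\C$ for which some solution of \eqref{ode} is not single-valued along $\Gamma$.
\end{lemma}

\begin{proof}
By gauge invariance, $Y_0=-\jj J\bphi$ solves \eqref{ode} with $z=0$. In case (a), $Y_0$ behaves like $e^{\mp\kappa x}$ times a periodic function near $\pm\infty$. It thus acquires the factor $e^{-\jj\pi/k}$ on each vertical side of $\Gamma$, and $e^{-2\pi\jj/k}\ne1$.

In case (b), $\bphi$ extends to $\mathcal U$ antiperiodically, so it is single-valued. Suppose that all solutions of \eqref{ode} are single-valued along $\Gamma$ for all $z$. Set
\[
H_-=\jj(u^*\p_-u-u\,\p_-u^*),\qquad
H_+=\jj(v^*\p_+v-v\,\p_+v^*),\qquad
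\Theta=mS+Sf(S)-2F(S).
\]
From \eqref{nld-uv} and its conjugate we get $\p_-S=v\,\p_-u^*+v^*\p_-u$ and $\p_+H_-=S\p_-M-M\p_-S$, and similarly for $H_+$. This gives the conservation of energy and momentum in the form
\[
\p_+H_-+\p_-\Theta=0,\qquad \p_-H_++\p_+\Theta=0 .
\]
The computation does not use the reality of $\Psi$, so we may linearize these identities along $e^{zt}e^{-\jj\omega tJ}Y$. The variations of $H_\pm$ and $\Theta$ have the form $e^{zt}h_\pm(x)$ and $e^{zt}\vartheta(x)$, with $h_\pm$ and $\vartheta$ single-valued along $\Gamma$, and
\[
(z\pm\p_x)h_\mp+(z\mp\p_x)\vartheta=0 .
\]
Multiplying by $e^{\pm zx}$ and integrating over $\Gamma$, we obtain $z\oint_\Gamma e^{\pm zx}\vartheta\,dx=0$. Therefore
\begin{equation}\label{sinh}
\oint_\Gamma\sinh(zx)\,\vartheta(x)\,dx=0 .
\end{equation}

Differentiating the solitary wave in $\omega$ shows that $Y_1=\p_\omega\bphi$ solves \eqref{ode} with $z=0$ and with $-Y_0$ added to the right-hand side. So the solution of \eqref{ode} with $Y(0)=Y_0(0)+zY_1(0)$ equals $Y_0+zY_1+O(z^2)$ along $\Gamma$. For this solution $\vartheta=z\,\p_\omega\Theta_\omega+O(z^2)$, where $\Theta_\omega$ is the value of $\Theta$ on the wave. Letting $z\to0$ in \eqref{sinh} gives $\p_\omega\oint_\Gamma x\Theta_\omega\,dx=0$.

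On the other hand, $\Theta_\omega$ has the period $\jj\pi/\kappa$, decays as $|\Re x|\to\infty$, and has the integral $E(\omega)$ over $\R$ (Lemma~\ref{lemma-profile}). Deforming the contour, we find
\[
\oint_\Gamma x\,\Theta_\omega\,dx=-\jj\pi E(\omega)/\kappa ,
\]
and the same holds for all nearby frequencies with $\Gamma$ fixed. By \eqref{e-kappa}, this contradicts (b).
\end{proof}

\subsection{Reflection}

We call the eigenspace $\{J=\epsilon\}$, $\epsilon=\pm1$, the \emph{channel} $\epsilon$. For $W=0$, the solutions of \eqref{ode} in the channel $\epsilon$ have the exponents $\pm\lambda_\epsilon$, where
\[
\lambda_\epsilon=\lambda(z-\jj\epsilon\omega).
\]
Let $Z_0$ be the set of $z\in\C$ for which two of the four numbers $\pm\lambda_+,\pm\lambda_-$ differ by an element of $2\kappa\Z$. This set is locally finite, and it contains the four distinct branch points $\jj(\epsilon\omega\pm m)$.

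For $z\notin Z_0$, the Frobenius method gives two bases of solutions to \eqref{ode}, $\{Y^{\rm r}_\mu\}$ and $\{Y^{\rm l}_\mu\}$, indexed by $\mu\in\{\pm\lambda_+,\pm\lambda_-\}$. Near $+\infty$, $e^{-\mu x}Y^{\rm r}_\mu$ is a holomorphic function of $e^{-2\kappa_*x}$. Near $-\infty$, $e^{-\mu x}Y^{\rm l}_\mu$ is a holomorphic function of $e^{2\kappa_*x}$. The leading coefficient lies in the corresponding channel, and we normalize its first component in that channel to be $1$. These solutions continue analytically in $z$ along every path in $\C\setminus Z_0$.

\begin{lemma}\label{lemma-reflection}
\begin{enumerate}
\item There is a countable set $Z\supset Z_0$ such that, for $\Re z>0$ and $z\notin Z$, neither $Y^{\rm r}_{\lambda_+}$ nor $Y^{\rm r}_{\lambda_-}$ decays as $x\to-\infty$.
\item The set $\Sigma$ of those $z$ with $\Re z>0$ for which \eqref{ode} has a nonzero solution decaying at both ends is countable.
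\end{enumerate}
\end{lemma}

\begin{proof}
The function $Y^{\rm r}_{\lambda_\epsilon}$ decays at $-\infty$ if and only if
\begin{equation}\label{span}
Y^{\rm r}_{\lambda_\epsilon}\in\operatorname{span}\{Y^{\rm l}_{\lambda_\epsilon},Y^{\rm l}_{\lambda_{-\epsilon}}\}.
\end{equation}
This means that two holomorphic functions of $z$ vanish. If it happens for uncountably many $z$, then it holds identically and persists under analytic continuation.

A loop around a branch point of $\lambda_{-\epsilon}$ changes the sign of $\lambda_{-\epsilon}$ and preserves $\lambda_\epsilon$. So \eqref{span} also holds with $-\lambda_{-\epsilon}$ in place of $\lambda_{-\epsilon}$, and hence $Y^{\rm r}_{\lambda_\epsilon}$ is a multiple of $Y^{\rm l}_{\lambda_\epsilon}$. A loop around a branch point of $\lambda_\epsilon$ gives the same conclusion for the exponent $-\lambda_\epsilon$. Complex conjugation combined with the exchange of the channels maps solutions with parameter $z$ to solutions with parameter $\bar z$. This gives the conclusion in the other channel.

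Thus, for all $z\notin Z_0$ and all four $\mu$, the function $e^{-\mu x}Y^{\rm r}_\mu$ is periodic near both ends. It then extends to a periodic holomorphic function along $\Gamma$, and all solutions are single-valued along $\Gamma$. By continuity this holds for all $z\in\C$, contrary to Lemma~\ref{lemma-monodromy}.

Outside $Z_0$, the set $\Sigma$ is the zero set of the holomorphic function $\det(Y^{\rm l}_{\lambda_+},Y^{\rm l}_{\lambda_-},Y^{\rm r}_{-\lambda_+},Y^{\rm r}_{-\lambda_-})|_{x=0}$. This function does not vanish for $\Re z>\sup|W|$, because the operator on the left of \eqref{ode} is $z$ plus a skew-adjoint operator.
\end{proof}

We write $\kappa_j$, $Z_j$, $\Sigma_j$ for the objects corresponding to $\omega=\omega_j$, $j=1,2$.

\section{Incoming two-solitons and their asymptotics}\label{sect-incoming}

Let $\Phi_j$ be the real $\C^4$-valued function corresponding to $\varphi_j$, and put
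\[
\Phi=\Phi_1+\Phi_2,\qquad W_j=\cN'(\Phi_j),\qquad \cL_j=\cD-W_j,\qquad \cL=\cD-W_1-W_2 .
\]
We use the coordinates
\[
y_1=\frac{x-ct}{2c},\qquad y_2=\frac{-x-ct}{2c},\qquad\text{so that}\qquad
x_j=2y_j\sinh\varrho,\quad y_1+y_2=-t .
\]
Decreasing $\sigma_0$ in \eqref{incoming}, we assume that $\sigma_0\le2\kappa_j\sinh\varrho$ for $j=1,2$. We set $\nu=c\sigma_0/2$. We write $G=O_\sigma$ if $\|G(t)\|_{H^1}=O(e^{\sigma't})$ as $t\to-\infty$ for every $\sigma'<\sigma$.

\subsection{A class of explicit functions}

Let $\cA$ be the space of smooth functions on $\R$ which have asymptotic expansions in terms $y^de^{-py}$, $d\in\N\cup\{0\}$, $p\in\C$, at both ends. This means that for each $N$, on each half-line, the function is a finite sum of such terms plus a remainder which is $O(e^{-N|y|})$ together with all derivatives. Let $\cA(a,b)$ be the subspace where $\Re p\ge a$ at $+\infty$ and $\Re p\le b$ at $-\infty$.

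We will use the following standard fact. Consider a system $Y'=B(y)Y+G(y)$ with $B,G\in\cA$ and with $B$ converging at both ends. Then all its solutions belong to $\cA$. Indeed, solutions grow at most exponentially, and each use of the variation of constants for the limiting system improves the remainder by a fixed exponential factor.

Let $\cP_{\sigma_1,\sigma_2}$ be the linear span of the products
\begin{equation}\label{generator}
\chi_1(y_1)\chi_2(y_2),\qquad
\chi_1\in\cA(a_1,a_2-\nu),\quad \chi_2\in\cA(a_2,a_1-\nu),\quad a_1\ge\sigma_1,\quad a_2\ge\sigma_2,
\end{equation}
and let $\cP_\sigma=\cP_{\sigma,\sigma}$. The same notation is used for vector and matrix functions. These spaces are invariant under differentiation and complex conjugation. The indices add under multiplication, and
\[
\Phi_1,W_1\in\cP_{\sigma_0,0},\qquad \Phi_2,W_2\in\cP_{0,\sigma_0}.
\]
Every element of $\cP_\sigma$ is $O_\sigma$. Indeed, for $t\le0$ and up to polynomial factors, \eqref{generator} is bounded by $e^{\sigma t}$ where $y_1,y_2\ge0$, and by $e^{\sigma t-\nu|y_j|}$ where $y_j\le0$.

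A \emph{wave term} of order $\sigma$ at the wave $j$ is a finite sum of functions
\[
t^de^{zt}\chi(y_j),\qquad \Re z\ge\sigma,\quad \chi\in\cA(\nu,-\nu).
\]
For $j=1$ it belongs to $\cP_{\sigma+\nu,\sigma}$, and for $j=2$ to $\cP_{\sigma,\sigma+\nu}$. Hence
\begin{equation}\label{other-wave}
(\cL-\cL_j)\Xi\in\cP_{\sigma+\nu}\quad\text{for any wave term $\Xi$ of order $\sigma$ at the wave $j$.}
\end{equation}

\subsection{The linearized equation}

The two waves play symmetric roles, so we consider $j=1$. Conjugation by $e^{-\jj(\omega_1t_1+\theta_1)J}$ preserves wave terms and the estimates $O_\sigma$. In the variables $t$ and $y=y_1$ it turns $\cL_1$ into $\p_t-\mathbf A$, where
\[
\mathbf A=-\mathbf C\p_y+\mathbf S+\mathbf W(y),\qquad \mathbf C=\frac{\alpha-c}{2c}.
\]
Here $\mathbf S$ is a constant skew-Hermitian matrix, $\mathbf W\in\cA(\sigma_0,-\sigma_0)$, and $\mathbf C$ is invertible with $|\mathbf C|\le1/c$. The domain of $\mathbf A$ in $L^2$ is $H^1$.

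\begin{lemma}\label{lemma-resolvent}
In the half-plane $\Re z>\sigma_0/2$, the resolvent $(z-\mathbf A)^{-1}$ is meromorphic on each of the spaces $e^{-\nu'\langle y\rangle}L^2$, $0\le\nu'\le\nu$. On $L^2$ and on $H^1$ it is uniformly bounded for $\Re z\ge\sigma_0/2$ and $|\Im z|$ large.
\end{lemma}

\begin{proof}
Conjugation by the weight changes the skew-adjoint operator $-\mathbf C\p_y+\mathbf S$ by an operator of norm at most $\nu/c=\sigma_0/2$. The term $\mathbf W$ is bounded and relatively compact. So the first claim follows from the analytic Fredholm theorem.

Write $\mathbf A=\mathbf A_0+\mathbf K(y)$, where $\mathbf A_0$ commutes with $\alpha$ and the matrix $\mathbf K$ anticommutes with $\alpha$. On each eigenspace of $\alpha$, the operator $\mathbf A_0$ is a transport operator with nonzero speed, plus a constant skew-Hermitian matrix, plus an integrable matrix. It therefore generates a bounded group, and $R_0=(z-\mathbf A_0)^{-1}$ is bounded for $\Re z\ge\sigma_0/2$. Let $\tilde{\mathbf C}=(-\alpha-c)/(2c)$, so that $\mathbf K\mathbf C=\tilde{\mathbf C}\mathbf K$. Then
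\[
(z-\mathbf A_0)\tilde{\mathbf C}\mathbf K-\mathbf C\mathbf K(z-\mathbf A_0)=-zc^{-1}\alpha\mathbf K+O(1),
\]
since the derivatives cancel. Multiplying by $R_0$ on both sides gives $\|R_0\mathbf KR_0\|=O(1/|z|)$. Thus $(\mathbf KR_0)^2\to0$, and $I-\mathbf KR_0$ has a bounded inverse for large $|z|$. The bound on $H^1$ follows by using the graph norm.
\end{proof}

\begin{lemma}\label{lemma-solve}
Let $\sigma\ge\sigma_0$ and $G\in\cP_\sigma$. There is $\Xi\in\cP_\sigma$ such that $\cL\Xi-G\in\cP_{\sigma+\nu}$.
\end{lemma}

\begin{proof}
We may assume that $G$ is a constant vector times a product \eqref{generator}. Fix a smooth $\zeta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\emph{Step 1.} Let $e_j$ be the sum of the terms of $\chi_j$ at $+\infty$ with $\Re p<\sigma+2\nu$. The operator $\cD$ divides the Klein--Gordon operator. So the equation $\cD\Xi_0=e_1(y_1)e_2(y_2)$ has a solution which is an exponential polynomial with the same exponents. Then $\zeta(y_1)\zeta(y_2)\Xi_0\in\cP_\sigma$, and
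\[
\cL\big(\zeta(y_1)\zeta(y_2)\Xi_0\big)-G\in\cP_{\sigma+2\nu,\sigma}+\cP_{\sigma,\sigma+2\nu}.
\]
By symmetry, it remains to treat \eqref{generator} with $a_1\ge\sigma+2\nu$.

\emph{Step 2.} Now let $e_2$ be the sum of the terms of $\chi_2$ at $+\infty$ with $\Re p<\sigma+\nu$. Then $\chi_1\cdot(\chi_2-e_2)\in\cP_{\sigma+\nu}$. Since $a_2\le\Re p\le a_1-\nu$, each function
\[
\chi_1(y_1)\,y_2^de^{-py_2}=(-t-y_1)^de^{pt}\,e^{py_1}\chi_1(y_1)
\]
is a wave term of order $\sigma$ at the wave $1$.

\emph{Step 3.} The equation $(\p_t-\mathbf A)\Xi=t^de^{z_0t}\chi$, with $\Re z_0\ge\sigma$ and $\chi\in\cA(\nu,-\nu)$, has the solution
\[
\Xi=\operatorname*{Res}_{z=z_0}\ \frac{d!\,e^{zt}}{(z-z_0)^{d+1}}\,(z-\mathbf A)^{-1}\chi .
\]
This is $e^{z_0t}$ times a polynomial in $t$. Its coefficients solve a triangular system of ordinary differential equations, so they belong to $\cA$. By Lemma~\ref{lemma-resolvent} they lie in $e^{-\nu'\langle y\rangle}L^2$ for all $\nu'<\nu$. Hence $\Xi$ is a wave term of order $\sigma$, and \eqref{other-wave} completes the proof.
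\end{proof}

\begin{lemma}\label{lemma-modes}
Let $\sigma\ge\sigma_0$, $\Upsilon=O_\sigma$, and $\cL\Upsilon=O_{\sigma+\nu}$. There is $\Xi\in\cP_\sigma$ such that $\cL\Xi\in\cP_{\sigma+\nu}$ and $\Upsilon-\Xi=O_{\sigma+\nu}$.
\end{lemma}

\begin{proof}
Put $\Upsilon_j(t)=\int_{-\infty}^tU(t-s)(W_j\Upsilon)(s)\,ds$. By Duhamel's formula, $\Upsilon-\Upsilon_1-\Upsilon_2=O_{\sigma+\nu}$. With the weight $e^{\nu\langle y_j\rangle}$, the free flow grows at most at the rate $\nu/c<\sigma$. Hence $e^{\nu\langle y_j\rangle}\Upsilon_j=O_\sigma$. Since $|y_1|+|y_2|\ge|t|$, it follows that $W_1\Upsilon_2$ and $W_2\Upsilon_1$ are $O_{\sigma+\nu}$. Therefore
\[
\cL_j\Upsilon_j=W_j(\Upsilon-\Upsilon_j)=O_{\sigma+\nu}.
\]

Take $j=1$, pass to the operator $\p_t-\mathbf A$, and cut off $\Upsilon_1$ so that it vanishes for $t\ge t_0$, where $t_0$ is sufficiently negative. Then $(\p_t-\mathbf A)\Upsilon_1=G=O_{\sigma+\nu}$. The Laplace transform $\hat G(z)=\int e^{-zt}G\,dt$ is holomorphic for $\Re z<\sigma+\nu$, and
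\[
\hat\Upsilon_1(z)=(z-\mathbf A)^{-1}\hat G(z),\qquad \sigma_0/2<\Re z<\sigma .
\]
By Lemma~\ref{lemma-resolvent}, the contour in the inversion formula can be moved to $\Re z=\sigma'$, with $\sigma'<\sigma+\nu$ arbitrarily close to $\sigma+\nu$. It crosses finitely many poles, all with $\Re z\ge\sigma$.

The singular parts of the resolvent have finite rank, and by Lemma~\ref{lemma-resolvent} their ranges lie in $e^{-\nu\langle y\rangle}L^2$. So, as in Step~3 above, the residues add up to a wave term $\Xi_1$ of order $\sigma$, and $\cL_1\Xi_1=0$. By Plancherel's theorem, $e^{-\sigma't}(\Upsilon_1-\Xi_1)\in L^2_tH^1$. Duhamel's formula on unit time intervals then gives $\Upsilon_1-\Xi_1=O_{\sigma+\nu}$. We define $\Xi_2$ in the same way, set $\Xi=\Xi_1+\Xi_2$, and use \eqref{other-wave}.
\end{proof}

\subsection{Expansion to all orders}\label{sect-expansion}

\begin{proposition}\label{prop-expansion}
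Let $\sigma_n=\sigma_0+n\nu$. There is a sequence of real functions $\Psi_n$, with $\Psi_0=\Phi$, such that
\[
\Psi_{n+1}-\Psi_n\in\cP_{\sigma_n},\qquad \cE(\Psi_n)\in\cP_{\sigma_n},\qquad n\ge0 .
\]
If $\Psi$ is an incoming two-soliton, the sequence can be chosen so that $\Psi-\Psi_n=O_{\sigma_n}$ for all $n$.
\end{proposition}

\begin{proof}
Each monomial in $\cE(\Phi)=\cN(\Phi_1)+\cN(\Phi_2)-\cN(\Phi)$ contains both $\Phi_1$ and $\Phi_2$, so $\cE(\Phi)\in\cP_{\sigma_0}$. In the same way, $\cN'(\Psi_n)-W_1-W_2\in\cP_{\sigma_0}$. Hence
\begin{equation}\label{taylor}
\cE(\Psi_n+\Xi)-\cE(\Psi_n)-\cL\Xi\in\cP_{\sigma_n+\sigma_0}\qquad\text{for }\Xi\in\cP_{\sigma_n}.
\end{equation}
Similarly, the left-hand side is $O_{\sigma_n+\sigma_0}$ if $\Xi=O_{\sigma_n}$. Lemma~\ref{lemma-solve} with $G=-\cE(\Psi_n)$ gives $\Xi\in\cP_{\sigma_n}$ with $\cE(\Psi_n+\Xi)\in\cP_{\sigma_{n+1}}$. We may take $\Xi$ real, since $\cL$ respects reality. This proves the first claim.

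If $\Psi-\Psi_n=O_{\sigma_n}$, then $\Upsilon=\Psi-\Psi_n-\Xi$ is $O_{\sigma_n}$ and satisfies $\cL\Upsilon=O_{\sigma_{n+1}}$. Lemma~\ref{lemma-modes} gives a further correction $\Xi'$, which we may also take real. By \eqref{taylor}, $\Psi_{n+1}=\Psi_n+\Xi+\Xi'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Part~1]
Let $K$ be a Lipschitz constant of $\cN$ on the ball of radius $2+\sup_t\|\Phi(t)\|_{H^1}$ in $H^1$. Put $\sigma=2K+\sigma_0$ and choose $n$ with $\sigma_n>\sigma$. For $t_0$ sufficiently negative, the map
\[
\Upsilon\mapsto\int_{-\infty}^tU(t-s)\big(\cN(\Psi_n+\Upsilon)-\cN(\Psi_n)-\cE(\Psi_n)\big)(s)\,ds
\]
is a contraction on the set of real continuous $\Upsilon$ with $\sup_{t\le t_0}e^{-\sigma t}\|\Upsilon(t)\|_{H^1}\le1$. Its fixed point gives an incoming two-soliton $\Psi_n+\Upsilon$.
\end{proof}

\section{Multiple reflections}\label{sect-multiple}

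From now on, $\Psi$ is a fixed incoming two-soliton, and $\Psi_n$ are its approximations from Proposition~\ref{prop-expansion}.

\subsection{Formal series}

In a product \eqref{generator} we may replace one or both factors by their asymptotic expansions. These operations respect sums, products, and derivatives. When they are applied to $\Psi_n$, each coefficient is independent of $n$ for large $n$. Since $\cE(\Psi_n)\in\cP_{\sigma_n}$, the limiting series are formal solutions of $\cE=0$. We need three kinds of series.

\emph{The series at the wave $j$} is obtained by letting $y_{3-j}\to+\infty$. In the rest frame of this wave it has the form
\begin{equation}\label{wave-series}
\Phi_j+\sum_{s\in\Lambda_j}e^{st_j}\Psi_{j,s}(t_j,x_j),\qquad \Psi_{j,s}\ne0 .
\end{equation}
The set $\Lambda_j$ lies in $\{\Re s>0\}$ and has finitely many points with $\Re s\le N$, for each $N$. Each $\Psi_{j,s}$ is a polynomial in $t_j$ with coefficients in $\cA$. By \eqref{generator}, these coefficients decay as $x_j\to-\infty$. We put $\Lambda_j^*=\Lambda_j\cup\{\pm\jj\omega_j\}$.

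\emph{The middle series} is obtained by letting $y_1,y_2\to+\infty$. Its terms are $Pe^{\ell}$, where $P\neq0$ is a polynomial and $\ell$, the \emph{exponent}, is a complex linear form on $\R^2$. It results from expanding \eqref{wave-series} as $x_j\to+\infty$, for either value of $j$. Consequently,
\begin{equation}\label{compatible}
\text{if $st_j+\mu x_j$ is an exponent of the middle series, then $s\in\Lambda_j^*$.}
\end{equation}

\emph{The right series} is obtained by letting $y_1\to+\infty$ and $y_2\to-\infty$, that is, by expanding \eqref{wave-series} with $j=2$ as $x_2\to-\infty$. We write its exponents as $-\mu\xi-\mu'\eta$. A term $e^{-p_1y_1-p_2y_2}$ coming from $\cP_\sigma$ has $\Re p_1\ge\sigma$, $\Re(p_1-p_2)\ge\nu$, and
\[
\mu=p_1+\frac{1-c}{2c}(p_1-p_2).
\]
So $\Re\mu>0$ for all terms, and finitely many of them have $\Re\mu\le N$. On the light ray $\eta=0$ we have $t=-\xi$. By Proposition~\ref{prop-expansion}, the restriction of the right series to this ray is the asymptotic expansion of $\Psi$ as $\xi\to+\infty$.

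\medskip

Let $\Delta=2\varrho$ be the relative rapidity. For $l=3-j$ we have $t_l=t_j\cosh\Delta+x_j\sinh\Delta$ and $x_l=-t_j\sinh\Delta-x_j\cosh\Delta$. Define the Doppler map
\[
\B(s)=s\cosh\Delta+\lambda(s)\sinh\Delta .
\]
If $s=m\sinh\theta$ with $|\Im\theta|<\pi/2$, then $\B(s)=m\sinh(\theta+\Delta)$. We have $\Re\B(s)>\Re s$ and
\begin{equation}\label{doppler}
s\,t_l-\lambda(s)x_l=\B(s)\,t_j+\lambda(\B(s))\,x_j .
\end{equation}
Thus a free wave which decays away from one solitary wave arrives at the other with the time exponent $\B(s)$. From \eqref{compatible} and \eqref{doppler} we get:
\begin{equation}\label{source}
\text{if $\Re s>0$ and $st_j+\lambda(s)x_j$ is a middle exponent, then $s\in\B(\Lambda_{3-j}^*)$.}
\end{equation}

Call a coset $K=s+\jj\omega_j\Z$, $\Re s>0$, \emph{primitive} if it meets $\Lambda_j$ and contains no sum of two or more elements of $\Lambda_j$. In this case the terms of \eqref{wave-series} with $s\in K$ add up to a solution of $\cL_j\Xi=0$. In the rest frame, we write this solution as a finite sum
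\[
e^{-\jj(\omega_jt_j+\theta_j)J}\sum_{z\in K}e^{zt_j}Y_z(t_j,x_j),
\]
where $Y_z$ are polynomials in $t_j$. The leading coefficient of any $Y_z\neq0$ is a nonzero solution $Y$ of \eqref{ode} which decays at $-\infty$. We call $Y$ a \emph{profile} of $K$.

Within one channel, different $z$ give different time exponents, so there are no cancellations between them. Hence, if the expansion of $Y$ at $+\infty$ contains $e^{\mu x}$ in the channel $\epsilon$, then the middle series contains the exponent $(z-\jj\epsilon\omega_j)t_j+\mu x_j$. For $j=2$, the same holds for the expansion at $-\infty$ and the right series.

\subsection{Absence of resonances}

We now regard exponents as functions of $\Delta\in(0,\infty)$. Let $\cF_1,\cF_2$ be the smallest sets of functions with the following properties, where $\cF_j^*=\cF_j\cup\{\pm\jj\omega_j\}$:
\begin{itemize}
\item $\cF_j$ contains the constants from $\Sigma_j$;
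\item $\cF_j$ contains $\B(s)$ for all $s\in\cF_{3-j}^*$;
\item $\cF_j$ is closed under addition and under shifts by $\jj\omega_j\Z$.
\end{itemize}
These sets are countable. Their elements are real-analytic in $\Delta$ and have positive real parts.

\begin{lemma}\label{lemma-exponents}
Every $s\in\Lambda_j$ is the value of an element of $\cF_j$ at the given $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $\Re s$, for both $j$ at once. If $K=s+\jj\omega_j\Z$ is not primitive, then it contains a sum of exponents with smaller real parts. Otherwise let $Y$ be a profile of $K$, with parameter $z$. If $Y$ decays at $+\infty$, then $z\in\Sigma_j$. If it does not, then a leading term of $Y$ at $+\infty$ solves \eqref{ode} with $W=0$ and does not decay. So it has the exponent $\lambda_\epsilon$ in a channel $\epsilon$. By \eqref{source}, $z-\jj\epsilon\omega_j=\B(s')$ with $s'\in\Lambda^*_{3-j}$, and $\Re s'<\Re s$.
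\end{proof}

Let $j(n)=1$ for even $n$ and $j(n)=2$ for odd $n$. A \emph{chain} of length $n$ is a sequence
\[
s_0=-\jj\omega_1,\qquad s_l=\B(s_{l-1})+\jj e_l\omega_{j(l)},\qquad e_l\in\Z,\quad 1\le l\le n .
\]

\begin{lemma}\label{lemma-generic}
For all $\Delta$ outside a countable set depending only on $m,f,\omega_1,\omega_2$, every chain of length $n\ge1$ has the following properties, where $j=j(n)$:
\begin{enumerate}
\item $s_n\notin Z_j$;
\item $s_n$ is not the sum of the values of two elements of $\cF_j$;
\item if $s_n$ is the value of $\B(s)$ for some $s\in\cF^*_{3-j}$, then $e_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to exclude countably many equations between analytic functions of $\Delta$. It suffices to show that none of them is an identity. Put $L=e^\Delta$. As $L\to\infty$,
\[
\B(\pm\jj\omega_j)\sim\tfrac12(\kappa_j\pm\jj\omega_j)L,
\qquad\text{and}\qquad
\B(s)\sim Ls,\quad \B'(s)\sim L\quad\text{if }\Re s\to\infty .
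\]
Thus $s_n\sim\frac12(\kappa_1-\jj\omega_1)L^n$ is not constant, which gives 1.

For 2 and 3, let $\tilde s$ be an expression built by the rules defining $\cF_j$, and suppose that $\tilde s\equiv s_n$. As $\Delta\to0$, we have $\Re s_n\to0$. If $\tilde s$ involved a constant $z\in\Sigma_1\cup\Sigma_2$, then $\Re\tilde s\ge\Re z>0$ for all $\Delta$. So it involves none.

An expression without such constants behaves like $\gamma L^d$. Here $d\ge1$ is the largest number of nested applications of $\B$, and $\gamma$ is the sum of $\frac12(\kappa_l\pm\jj\omega_l)$ over the innermost arguments $\pm\jj\omega_l$ at the depth $d$. In particular, $\Re\gamma>0$. The index $l$ is the same for all these arguments, being determined by $j$ and by the parity of $d$. Comparison with $s_n$ shows that in $\tilde s$ we have $d=n$, and that the only argument at this depth is $-\jj\omega_1$. Following this argument outwards, we can write $\tilde s=\tilde s_n$, where
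\[
\tilde s_0=s_0,\qquad \tilde s_l=\B(\tilde s_{l-1})+r_l,\qquad
r_l\in\jj\omega_{j(l)}\Z\quad\text{or}\quad r_l\in\cF_{j(l)} .
\]
With $r_l'=r_l-\jj e_l\omega_{j(l)}$, the asymptotics of $\B'$ give
\[
0=\tilde s_n-s_n=\sum_{l=1}^n(1+o(1))L^{n-l}r'_l .
\]
Suppose that some $r'_l$ is not identically zero, and consider the terms of the highest order in $L$. Those with $r_l\in\cF_{j(l)}$ have leading coefficients with positive real parts. The others have nonzero imaginary leading coefficients, and there is at most one of them, because the powers $L^{n-l}$ are distinct. So the terms of the highest order cannot cancel. Hence $r'_l\equiv0$ for all $l$.

If $\tilde s$ is a sum of two elements of $\cF_j$, then $r_n\in\cF_j$, and so $r'_n\not\equiv0$. This gives 2. If $\tilde s=\B(s)$, then $r_n=0$, and so $e_n=0$. This gives 3.
\end{proof}

\subsection{Fast waves in the tail}

\begin{proposition}\label{prop-fast}
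Let $\Delta$ be as in Lemma~\ref{lemma-generic}. Then the right series contains exponents $-\mu\xi-m^2\eta/\mu$ with arbitrarily large $\Re\mu$.
\end{proposition}

\begin{proof}
We construct an infinite chain such that the middle series contains the exponents
\begin{equation}\label{outgoing}
s_nt_{j(n)}-\lambda(s_n)x_{j(n)},\qquad n\ge0 .
\end{equation}
For $n=0$, this exponent comes from the tail of $\Phi_1$. Suppose that $s_0,\dots,s_{n-1}$ have been found, and put $j=j(n)$. By \eqref{doppler} and \eqref{compatible}, $\B(s_{n-1})\in\Lambda_j$. Each element of the coset $K=\B(s_{n-1})+\jj\omega_j\Z$ is the end of a chain of length $n$. By Lemmas~\ref{lemma-exponents} and \ref{lemma-generic}, the coset $K$ is primitive and disjoint from $Z_j$, and it has only one point in $\B(\Lambda^*_{3-j})$.

Let $Y$ be a profile of $K$, with parameter $z$, and expand it in the basis $\{Y^{\rm r}_\mu\}$. Since $z\notin Z_j$, the four exponents $\mu$ are distinct modulo $2\kappa_j\Z$. So each basis element which is present in $Y$ contributes its leading exponent to the middle series. If both $Y^{\rm r}_{\lambda_+}$ and $Y^{\rm r}_{\lambda_-}$ were present, then \eqref{source} would give two points $z\mp\jj\omega_j$ of $K$ in $\B(\Lambda^*_{3-j})$. Thus at most one of them is present. Since $Y$ decays at $-\infty$, Lemma~\ref{lemma-reflection} shows that it is not a multiple of either of them. Hence some $Y^{\rm r}_{-\lambda_\epsilon}$ is present, and \eqref{outgoing} holds with $s_n=z-\jj\epsilon\omega_j$.

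Now let $n$ be odd, so that $j=2$. The profile $Y$ is a nontrivial combination of $Y^{\rm l}_{\lambda_+}$ and $Y^{\rm l}_{\lambda_-}$. So the right series contains an exponent
\[
st_2+\lambda(s)x_2=-\mu\xi-\frac{m^2}{\mu}\eta,\qquad \mu=e^{-\varrho}(s+\lambda(s)),\qquad s\in K .
\]
Finally, $\Re\mu\ge e^{-\varrho}\Re s_n\ge e^{-\varrho}(\cosh\Delta)^{n-1}\Re s_1\to\infty$ as $n\to\infty$.
\end{proof}

\section{Solutions without radiation}\label{sect-future}

\subsection{Exponential decay outside the light cone}

We start with a quantitative splitting of free waves into slow and fast parts, in the spirit of Enss \cite{Enss}. Operator norms are taken in $L^2(\R,\C^2)$.

\begin{lemma}\label{lemma-split}
There are $C,\gamma>0$ with the following property. For any $V\in\R$ and $A\ge1$ there are Fourier multipliers $\Pi_\pm$ which commute with $U(t)$ and satisfy $\Pi_++\Pi_-=I$, $\|\Pi_\pm\|\le1$, and
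\[
\big\|1_{\{x\ge Vt+h(A+|t|)\}}\,U(t)\Pi_\pm\,1_{\{x\le0\}}\big\|\le Ce^{-\gamma h^2A},
\qquad \pm t\ge0,\quad 0<h\le1 .
\]
\end{lemma}

\begin{proof}
The symbol $\alpha p+m\beta$ has the two eigenvalues $\mathsf E(p)=\pm\sqrt{p^2+m^2}$. In the strip $|\Im p|\le m/2$, its spectral projections $P_{\mathsf E}(p)$ and the functions $\mathsf E''$ are holomorphic and bounded. The entire function $\chi(z)=\pi^{-1/2}\int_0^\infty e^{-(z+r)^2}dr$ satisfies
\[
\chi(z)+\chi(-z)=1,\qquad |\chi(z)|\le e^{(\Im z)^2-(\Re z)_+^2}.
\]
Let $\Pi_\pm$ have the symbol $\sum_{\mathsf E}\chi\big(\pm\sqrt A(\mathsf E'(p)-V)\big)P_{\mathsf E}(p)$.

For $0<b\le m/2$, conjugation by $e^{bx}$ replaces $p$ by $p+\jj b$. Put $w=\pm(\mathsf E'(p)-V)$ for real $p$. For $\pm t\ge0$ we have
\[
|e^{-\jj t\mathsf E(p+\jj b)}|\le e^{bVt+b|t|w+Cb^2|t|},
\qquad
\big|\chi\big(\pm\sqrt A(\mathsf E'(p+\jj b)-V)\big)\big|\le e^{CAb^2-Aw_+^2/2}.
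\]
Since $b|t|w-Aw_+^2/2\le b^2t^2/(2A)$, there is $C_0\ge1/m$ such that
\[
\|e^{bx}U(t)\Pi_\pm e^{-bx}\|\le C\exp\big(bVt+C_0b^2(A+|t|)^2/A\big).
\]
The choice $b=hA/(2C_0(A+|t|))$ gives the claim with $\gamma=1/(4C_0)$.
\end{proof}

\begin{proposition}\label{prop-decay}
Let $\psi$ be an incoming two-soliton with $T_*=+\infty$. Assume that, for some $V\in(0,1)$ and $\delta>0$,
\begin{equation}\label{no-radiation}
\sup_{x\ge Vt}|\psi(t,x)|\le C\langle t\rangle^{-\frac12-\delta},\qquad t\ge0 .
\end{equation}
Then there is $a>0$ such that $|\psi|\le Ce^{-a(\xi+\eta)}$ in the quadrant $\xi,\eta\ge0$.
\end{proposition}

\begin{proof}
\emph{Step 1: negative times.} Let $t\le0$, $X\ge|t|$, and $h=(1-c)X/3$. By \eqref{flux},
\[
\|\psi(t)\|_{L^2(X,\infty)}\le\|\psi(t-h)\|_{L^2(X-h,\infty)} .
\]
At the time $t-h$, the half-line $(X-h,\infty)$ is at a distance at least $h$ from the centers of both waves. By \eqref{incoming}, the right-hand side is therefore $O(e^{-2a_0X})$ for some $a_0>0$. The $H^1$-norm of $\psi$ is bounded for $t\le0$, and so
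\begin{equation}\label{past}
|\psi(t,x)|\le Ce^{-a_0x},\qquad t\le0,\quad x\ge|t| .
\end{equation}
It remains to consider $t\ge0$. From \eqref{flux}, \eqref{past}, and \eqref{no-radiation} we get
\begin{equation}\label{l2}
\|\psi(t)\|_{L^2(t+X,\infty)}\le Ce^{-a_0X}\quad(X\ge0),\qquad
\|\psi(t)\|_{L^2(Vt,\infty)}\le C\langle t\rangle^{-\delta}.
\end{equation}

\emph{Step 2: a pointwise bound.} Fix $V<V_1<V_2<1$. For $V'\in[V_1,V_2]$ and $L\ge1$, put
\[
\Omega(V',L)=\{t\ge0,\ x\ge V't+L\},\qquad
q(V',L)=e^{-a_0L/2}+\sup_{t\ge0}\|\psi(t)\|_{L^2(V't+L,\infty)} .
\]
By \eqref{l2}, $q(V_1,L)\to0$ as $L\to\infty$. We claim that if $q=q(V',L)\le1$, then
\begin{equation}\label{pointwise}
|\psi|\le C\sqrt q\quad\text{in }\Omega(V',L).
\end{equation}
For $t\ge1/q$ this follows from \eqref{no-radiation}. For $t<1/q$, integrate the equation for $u$ in \eqref{nld-uv} along $x-t=\mathrm{const}$ up to the time $1/q$. Integrate the equation for $v$ along $x+t=\mathrm{const}$ down to the time $0$. Both segments lie in $\Omega(V',L)$, where $M$ is bounded. By \eqref{flux}, $\int|v|^2dt\le q^2$ on the first segment and $\int|u|^2dt\le q^2$ on the second. The Cauchy--Schwarz inequality, \eqref{no-radiation}, and \eqref{past} now give \eqref{pointwise}.

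\emph{Step 3: a recursive inequality.} With $\zeta$ as in Lemma~\ref{lemma-solve}, let
\[
\tilde\psi=\zeta\Big(\frac{x-Vt}{1+(V_1-V)t}\Big)\psi,\qquad G=(\p_t+\jj D_m)\tilde\psi .
\]
The derivatives of the cutoff are $O(1/\langle t\rangle)$. By \eqref{no-radiation} and \eqref{l2}, $\|G(t)\|_{L^2}\le C\langle t\rangle^{-1-\delta}$ and $\|\tilde\psi(t)\|_{L^2}\to0$. In $\Omega(V',L)$ we have $\tilde\psi=\psi$ and $|G|\le C|\psi|^3$. So \eqref{no-radiation} and \eqref{pointwise} yield
\begin{equation}\label{gain}
\int_0^\infty\|G(s)\|_{L^2(V's+L,\infty)}\,ds
\le Cq\int_0^\infty\min\big(q,\langle s\rangle^{-1-2\delta}\big)\,ds\le Cq^{1+\theta},
\qquad\theta=\frac{2\delta}{1+2\delta}.
\end{equation}
Take $\Pi_\pm$ from Lemma~\ref{lemma-split} with the velocity $V'+h$. We apply Duhamel's formula from $t=0$ to the slow part and from $t=+\infty$ to the fast part:
\[
\tilde\psi(t)=U(t)\Pi_+\tilde\psi(0)+\int_0^tU(t-s)\Pi_+G(s)\,ds-\int_t^\infty U(t-s)\Pi_-G(s)\,ds .
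\]
Split $\tilde\psi(0)$ and $G(s)$ at $x=V's+L$. The parts on the right contribute at most $Cq^{1+\theta}$ in $L^2$, by \eqref{past} and \eqref{gain}. By Lemma~\ref{lemma-split}, the parts on the left contribute at most $Ce^{-\gamma h^2A}$ on the set
\[
x\ge V's+L+(V'+h)(t-s)+h(A+|t-s|),
\]
which contains $\{x\ge(V'+2h)t+L+hA\}$. We may assume that $\gamma\le a_0/2$. Then
\begin{equation}\label{recursion}
q(V'+2h,\,L+hA)\le C_1\big(e^{-\gamma h^2A}+q(V',L)^{1+\theta}\big)
\end{equation}
whenever $q(V',L)\le1$, $A\ge1$, $h>0$, and $V'+2h\le V_2$. The constant $C_1$ does not depend on $V',L,h,A$.

\emph{Step 4: iteration.} Let $\rho=1+\theta/2$ and $b_j=\rho^jb_0$, where $b_0\ge\gamma$ is so large that $2C_1e^{-\theta b_0/2}\le1$. Choose $L_0$ with $q(V_1,L_0)\le e^{-b_0}$. Let $h_*=(V_2-V_1)(\sqrt\rho-1)/2$. Given $N\in\N$, put
\[
A=\frac{2b_N}{\gamma h_*^2},\qquad h_j=h_*\sqrt{b_j/b_N},\qquad 0\le j<N .
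\]
Then $\gamma h_j^2A=2b_j$ and $2\sum_jh_j\le V_2-V_1$. So \eqref{recursion} with $h=h_j$ improves the bound $q\le e^{-b_j}$ to $q\le e^{-b_{j+1}}$. After $N$ steps we obtain
\[
q(V_2,\,L_0+C_2b_N)\le e^{-b_N},
\]
with $C_2$ independent of $N$. Since $q$ decreases in $L$ and the $b_N$ form a geometric sequence, $q(V_2,L)$ decays exponentially in $L$. By \eqref{pointwise}, $|\psi|\le Ce^{-a_1(x-V_2t)}$ for $x\ge V_2t\ge0$, with some $a_1>0$. For $x\ge t\ge0$ we have $x-V_2t\ge(1-V_2)(\xi+\eta)$, which completes the proof.
\end{proof}

\subsection{Absence of fast waves in the tail}

\begin{proposition}\label{prop-slow}
Let $\psi$ be an incoming two-soliton with $T_*=+\infty$ and $|\psi|\le Ce^{-a(\xi+\eta)}$ for $\xi,\eta\ge0$, where $a>0$. Then every exponent $-\mu\xi-\mu'\eta$ of the right series satisfies $\Re\mu'\ge a$.
\end{proposition}

\begin{proof}
Call a term of the right series \emph{bad} if $\Re\mu'<a$. Suppose that bad terms exist, and let $a_*$ be the least value of $\Re\mu$ among them. Let $\Psi^\bullet\ne0$ be the sum of the bad terms with $\Re\mu=a_*$, and let $\Psi^\circ$ be the sum of all the other terms with $\Re\mu\le a_*$.

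In the formal equation, the nonlinear terms with $\Re\mu\le a_*$ are products of terms of $\Psi^\circ$, and such products are not bad. Hence $\cD\Psi^\bullet=0$, so that $\mu\mu'=m^2$ for all terms of $\Psi^\bullet$. Moreover, $\cE(\Psi^\circ)$ is a finite sum of terms with $\Re\mu>a_*$ and $\Re\mu'\ge3a$. Put $\Upsilon=\Psi-\Psi^\circ$ and $G=\cD\Upsilon$. The function $\Upsilon$ decays exponentially in the quadrant, and for some $b>0$
\begin{equation}\label{g-bound}
|G|\le Ce^{-b\xi-a\eta}\big(|\Upsilon|+e^{-a_*\xi}\big),\qquad
\Upsilon|_{\eta=0}=\Psi^\bullet|_{\eta=0}+O(e^{-(a_*+b)\xi}).
\end{equation}
Let $\mathsf u$ and $\mathsf v$ be the components of $\Upsilon$ in the eigenspaces $\{\alpha=1\}$ and $\{\alpha=-1\}$. Then
\begin{equation}\label{goursat}
\p_\eta\mathsf u+\jj mJ\mathsf v=G_1,\qquad -\p_\xi\mathsf v+\jj mJ\mathsf u=G_2,\qquad
\p_\eta|\mathsf u|^2-\p_\xi|\mathsf v|^2=2\Re\langle G,\Upsilon\rangle ,
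\end{equation}
where $G_1,G_2$ are the corresponding components of $G$. Define
\[
I(X)=\sup_{\eta\ge0}\int_X^\infty|\mathsf u|^2d\xi+\sup_{\xi\ge X}\int_0^\infty|\mathsf v|^2d\eta<\infty .
\]
Integrating the last identity in \eqref{goursat} over $[\xi,\infty)\times[0,\eta]$ and using \eqref{g-bound}, we get
\[
I(X)\le C_re^{-2rX}+Ce^{-bX}I(X)\qquad\text{for every }r<a_* .
\]
So $I(X)=O(e^{-2rX})$ for every $r<a_*$. By \eqref{g-bound} and the Cauchy--Schwarz inequality on unit strips, $e^{\mu\xi+m^2\eta/\mu}G$ is integrable over the quadrant, locally uniformly in
\[
\mu\in\mathcal O=\{\mu\ne0:\ \Re\mu<a_*+b,\ \ \Re(m^2/\mu)<a\}.
\]
The set $\mathcal O$ is a half-plane from which a closed disc, tangent to the imaginary axis at $0$, has been removed. It is connected and contains $\jj\R\setminus\{0\}$.

With $e_\mu=e^{\mu\xi+m^2\eta/\mu}$, the first two equations in \eqref{goursat} give
\[
\p_\eta(e_\mu\mathsf u)+\frac{\jj m}{\mu}J\,\p_\xi(e_\mu\mathsf v)=e_\mu\Big(G_1-\frac{\jj m}{\mu}JG_2\Big).
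\]
For $\mu\in\jj\R\setminus\{0\}$ we integrate over the quadrant:
\[
\int_0^\infty e^{\mu\xi}\,\mathsf u|_{\eta=0}\,d\xi
=-\frac{\jj m}{\mu}J\int_0^\infty e^{m^2\eta/\mu}\,\mathsf v|_{\xi=0}\,d\eta
-\iint e_\mu\Big(G_1-\frac{\jj m}{\mu}JG_2\Big)\,d\xi\,d\eta .
\]
The right-hand side is holomorphic in $\mathcal O$. By \eqref{g-bound}, the left-hand side extends meromorphically to $\Re\mu<a_*+b$. It has a pole at each exponent $\mu$ which is present in the $\mathsf u$-component of $\Psi^\bullet|_{\eta=0}$. All exponents $\mu$ of $\Psi^\bullet$ lie in $\mathcal O$, and therefore this component vanishes. The last identity in \eqref{goursat}, written for the free solution $\Psi^\bullet$ and integrated over $[\xi,\infty)\times[0,\eta]$, now gives $\Psi^\bullet=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Part~2]
Let $\mathcal C$ consist of the speeds $c=\tanh(\Delta/2)$ for which $\Delta$ is exceptional in Lemma~\ref{lemma-generic}, either for the pair $(\omega_1,\omega_2)$ or for the pair $(\omega_2,\omega_1)$. Let $c\notin\mathcal C$, and let $\psi$ be an incoming two-soliton with $T_*=+\infty$.

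If \eqref{radiates} fails for the sign $+$, then \eqref{no-radiation} holds. By Propositions~\ref{prop-decay} and \ref{prop-slow}, all exponents of the right series satisfy $\Re\mu'\ge a>0$. By Proposition~\ref{prop-fast}, this series has exponents with $\mu'=m^2/\mu$ arbitrarily close to zero, which is a contradiction. The case of the sign $-$ follows from the symmetry $\psi(t,x)\mapsto\beta\psi(t,-x)$, which exchanges the two waves.
\end{proof}

\appendix

\section{Profiles of solitary waves}\label{sect-profiles}

For admissible $\omega$, let $S_\omega$ be the smallest positive zero of $g-\omega$. The solitary wave is given by a classical quadrature; cf. \cite{LKG,BerC}. In our representation of the Dirac matrices,
\begin{equation}\label{profile}
\phi_\omega=\begin{bmatrix}w\\w^*\end{bmatrix},\qquad
w=\Big(\frac S2-\frac{\jj S'}{4\omega}\Big)^{1/2},\qquad
S'^2=4S^2\big(g(S)^2-\omega^2\big).
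\end{equation}
Here $S=\phi_\omega^*\beta\phi_\omega$ is the even positive solution which decreases from $S(0)=S_\omega$ to zero, and $\Re w>0$.

\begin{lemma}\label{lemma-profile}
The set of admissible frequencies is open, and $\phi_\omega(x)$ is real-analytic in $(x,\omega)$. For large $\pm x$,
\[
\phi_\omega(x)=e^{\mp\kappa x}\chi_\pm(e^{\mp2\kappa x}),
\]
where $\chi_\pm$ are holomorphic near $0$, depend analytically on $\omega$, and $\chi_\pm(0)\ne0$. If $f(\tau)=\tau^k$, then $\chi_\pm$ are functions of $e^{\mp2k\kappa x}$. Finally, $E(\omega)=\int_\R\Theta\,dx$ with $\Theta=mS+Sf(S)-2F(S)$.
\end{lemma}

\begin{proof}
The first claim holds because $S_\omega$ is a simple zero. For $x>0$ we have $S'=-2S\sqrt{g^2-\omega^2}$. This is an analytic equation with a hyperbolic rest point at $S=0$, so for large $x$ the solution is a holomorphic function of $e^{-2\kappa x}$ with a simple zero. The claim on the tails follows from \eqref{profile}. For $f(\tau)=\tau^k$ one has explicitly
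\[
S^k=\frac{(k+1)\kappa^2}{m+\omega\cosh2k\kappa x}.
\]
By \eqref{profile}, $\omega|\phi_\omega|^2=mS-F(S)$. By the stationary equation, $\phi_\omega^*D_m\phi_\omega=\omega|\phi_\omega|^2+Sf(S)$. This gives the formula for $E$.
\end{proof}

\begin{lemma}\label{lemma-ass}
If $f(\tau)=\tau^k$, $k\in\N$, then every $\omega\in(0,m)$ satisfies Assumption~\ref{ass}. If $f(\tau)=\tau^k+O(\tau^{k+1})$ is a polynomial, then every $\omega<m$ sufficiently close to $m$ satisfies Assumption~\ref{ass}~(b).
\end{lemma}

\begin{proof}
For a pure power, every $\omega\in(0,m)$ is admissible. For $k=1$ we have $\Theta=mS$, and hence $E=2m\operatorname{artanh}(\kappa/m)$. The ratio $E/\kappa$ has a positive derivative in $\kappa\in(0,m)$, so (b) follows from \eqref{e-kappa}.

In the second case, all $\omega$ close to $m$ are admissible and $g'<0$ on $(0,S_\omega]$. We have $\Theta=S(g-Sg')$. Changing variables by $m^2-g(S)^2=\kappa^2(1-r^2)$ gives
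\[
\frac E\kappa=\int_0^1\Big(\frac Sg-\frac1{g'}\Big)dr .
\]
The integrand is a convergent series $\sum_{l>-k}c_l(m^2-g^2)^{l/k}$, and therefore
\[
\frac E\kappa=\sum_{l>-k}c_l\,\kappa^{2l/k}\int_0^1(1-r^2)^{l/k}dr .
\]
The derivative of this series does not vanish for small $\kappa>0$, unless the integrand is a constant $c_0$. In that case $g=(S-c_0g)g'$. For $c_0=0$ this contradicts $g(0)=m$. For $c_0\ne0$, comparing degrees gives $\deg g=1$, and then the identity reads $m=-c_0g'g$, which is impossible.
\end{proof}

\end{document}
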